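\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}

\title{Uniformly accurate multiscale integrators of arbitrary order\\ and their complexity for the Dirac equation\\ in the nonrelativistic limit regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct and analyze two uniformly accurate methods for the linear Dirac equation in $d\le3$ dimensions, with time-dependent electromagnetic potentials and a parameter $\eps\in(0,1]$ inversely proportional to the speed of light. Let the initial value lie in $H^m$, and let the potentials have $m$ bounded derivatives in space and $p$ in time, where $m,p\ge1$ are arbitrary integers. The first method is an explicit one-step scheme with error $O(h^m+\tau^p)$, uniformly in $\eps$, at $O(M\log M)$ operations per step on $M$ grid points. No relation is required between $m$ and $p$, or between the mesh size $h$ and the time step $\tau$. The second method applies when the mixed derivatives of the potentials are also bounded. For $m\ne dp$ it attains accuracy $\delta$ in a total of $O(\delta^{-\max\{d/m,1/p\}})$ operations, apart from the Fourier transforms of the input. Lower bounds show that the error estimate and this operation count are optimal for every $\eps$. For $m=dp$ a logarithmic gap remains.
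\end{abstract}

\section{Introduction}

The Dirac equation governs a relativistic particle of spin $1/2$ in an external electromagnetic field. We take it in the dimensionless form of \cite{BCJT}, on the torus $\T^d=(\R/2\pi\Z)^d$ with $d=1,2,3$:
\begin{equation}\label{eq:dirac}
i\p_t\Phi=H\Phi+W(t,x)\Phi,\quad 0<t\le T,\qquad \Phi(0)=\Phi_0,
\end{equation}
where
\[
H=-\frac i\eps\sum_{a=1}^d\alpha_a\p_a+\frac1{\eps^2}\beta,\qquad W=VI-\sum_{a=1}^dA_a\alpha_a .
\]
The potentials $V$ and $A_a$ are real, and $\eps\in(0,1]$ is inversely proportional to the speed of light. The matrices $\alpha_1,\dots,\alpha_d,\beta$ are Hermitian, anticommute and square to $I$. They are the $4\times4$ Dirac matrices or, for $d\le2$, the Pauli matrices. A period other than $2\pi$ would change only the constants below. The equation conserves the mass $\|\Phi(t)\|_{L^2}^2$.

For small $\eps$ the solution oscillates in time at frequency $\eps^{-2}$, and standard discretizations need time steps that shrink with $\eps$ \cite{BCJT2}. A method is called uniformly accurate (UA) if its error and cost are bounded independently of $\eps$. Bao, Cai, Jia and Tang \cite{BCJT} obtained such a method, the multiscale time integrator Fourier pseudospectral (MTI-FP) method. For $\Phi_0\in H^m$, $W\in W^{2,\infty}_tW^{m,\infty}_x$ and $m\ge4$, they proved the error bound
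\begin{equation}\label{eq:old}
h^m+\min\{\tau^2/\eps^2,\ \tau^2+\eps^2\}\lesssim h^m+\tau ,
\end{equation}
where $h$ is the mesh size and $\tau$ the time step. Their experiments indicate that first order is the true uniform order of that scheme. Recent multiscale time integrators for related equations are also of first order \cite{BL}.

Higher uniform orders have since been reached with other schemes. The work closest to ours is that of Cai and Wang \cite{CW}. Their nested Picard integrators for \eqref{eq:dirac} are worked out up to order three and can be continued to any order; see \cite{JK} for a simplified variant in the nonlinear case. Two-scale formulations give order two \cite{LMZ} and order four \cite{WWL}. These methods rely on the boundedness of $\eps^{-2}(\sqrt{1-\eps^2\Delta}-1)$ from $H^{s+2}$ to $H^s$, so each power of $\tau$ is paid for with two space derivatives. Splitting methods converge uniformly, at reduced order, when there is no magnetic potential \cite{BCY}. Low-regularity integrators reduce the loss of derivatives for the Dirac equation at $\eps=1$ \cite{SWZ}, and uniformly in $\eps$ up to order two for the Klein--Gordon equation \cite{CS}. In the general framework of \cite{BS} the required smoothness still grows with the order.

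The purpose of this paper is to remove the link between the order in time and the smoothness in space, and then to find the least amount of work needed to solve \eqref{eq:dirac}. Let $m,p\ge1$ be any integers, let $\Phi_0\in H^m$, and let $W$ have $m$ bounded derivatives in $x$ and $p$ in $t$. We prove the following, uniformly in $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] An explicit one-step method, with the same order of cost per step as the MTI-FP method, has error $O(h^m+\tau^p)$ (Theorem \ref{thm:step}). In particular, every order in time is attainable for $H^1$ solutions.
\item[(ii)] Suppose that the mixed derivatives of $W$ are bounded too, as in \cite{BCJT}, and that $m\neq dp$. Then a multirate method attains the same accuracy with $O(h^{-d}+\tau^{-1})$ operations \emph{in total}, plus fast Fourier transforms (FFTs) of the input (Theorem \ref{thm:rate}). The resolutions in space and time are added instead of multiplied.
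\item[(iii)] No deterministic algorithm improves the exponents in (i) or the order of the work in (ii) (Theorem \ref{thm:lower}).
\end{itemize}
For example, take the hypotheses of \cite{BCJT}, namely $d=1$, $p=2$ and $m\ge4$, and a tolerance $\delta$. The bound \eqref{eq:old} leads to $O(\delta^{-1-1/m}|\log\delta|)$ operations, and a second-order UA scheme to $O(\delta^{-1/2-1/m}|\log\delta|)$. We show that the complexity is exactly of order $\delta^{-1/2}$.

Both methods expand the solution in the Dyson (Picard) series, as in \cite{CW}, but they never approximate a phase. The oscillatory integrals are evaluated exactly, mode by mode; compare \cite{KH}. This is affordable because only interactions with a small \emph{product} of frequencies matter. Such hyperbolic-cross truncations were used by Faou, Nobile and Vuillot \cite{FNV} to evaluate polynomial functionals in weighted Wiener algebras. For (ii) we also decompose the potential by the energy it transfers, in the spirit of Bourgain's modulation decomposition \cite{Bou}. Small transfers are rare, and large transfers have a small effect by the integration theory of Young and Lyons \cite{Y,Ly}. The hierarchical sampling of $W$, and the selection of terms by the ratio of size to cost, come from sparse grids \cite{BG}.

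Section \ref{sec:method} describes the methods, Section \ref{sec:error} proves the error and cost bounds, and Section \ref{sec:lower} proves the lower bounds. Section \ref{sec:con} concludes. We write $\|\cdot\|$ for the norm of $L^2(\T^d)$ with normalized measure and for the associated operator norm, and $\|\cdot\|_\infty$ for the supremum over all variables. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d,m,p,T$ and the bound $R$ on the potentials introduced in Section \ref{sec:error}. Work is counted in exact arithmetic. One operation is an arithmetic operation, a comparison, a memory access, the reading of one input value, or the evaluation of a square root, an integer part or $e^{iy}$.

\section{The numerical methods}\label{sec:method}

\subsection{Multiscale decomposition}

On the mode $e^{il\cdot x}$, $l\in\Z^d$, the operator $H$ acts as the matrix
\[
H_l=\lambda_l(\Pi_l^+-\Pi_l^-),\qquad \lambda_l=\eps^{-2}\sqrt{1+\eps^2|l|^2},\qquad \Pi_l^\pm=\tfrac12(I\pm H_l/\lambda_l),
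\]
where $\Pi_l^\pm$ are complementary orthogonal projectors. For a bounded operator $B$ on $L^2$, let $B_{l'l}$ be its matrix block from the mode $l$ to the mode $l'$. If $B$ is multiplication by a function, then $B_{l'l}=\widehat B_{l'-l}$.

For bounded operator-valued functions $B_1,\dots,B_q$ define, as a strong integral,
\begin{multline*}
D[B_q,\dots,B_1](t,s)=(-i)^q\int_{s<s_1<\dots<s_q<t}e^{-i(t-s_q)H}B_q(s_q)e^{-i(s_q-s_{q-1})H}\\ \cdots B_1(s_1)e^{-i(s_1-s)H}\,ds_1\cdots ds_q .
\end{multline*}
For $q=0$ this means $e^{-i(t-s)H}$. We have
\begin{equation}\label{eq:trivial}
\|D[B_q,\dots,B_1](t,s)\|\le\frac{(t-s)^q}{q!}\prod_{a=1}^q\sup_u\|B_a(u)\| .
\end{equation}
For a bounded Hermitian potential $B$, the propagator of $i\p_t\Phi=(H+B)\Phi$ is the Dyson series $U_B=\sum_{q\ge0}D[B,\dots,B]$, whose $q$th term has $q$ arguments. It is unitary, and Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
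\|U_B(t,s)-U_{B'}(t,s)\|\le(t-s)\|B-B'\|_\infty .
\end{equation}

We use three families of operators in space, indexed by $j\ge0$. Each is understood to be zero for $j=-1$. First, $P_j$ is the orthogonal projection onto the modes $|l|_\infty\le2^j$, and $\Delta_j=P_j-P_{j-1}$. Next, put
\[
\chi(y)=\min\{1,(2-|y|)_+\},\qquad \chi_j(l)=\prod_{a=1}^d\chi(2^{-j}l_a),
\]
and define the continuous and discrete de la Vall\'ee Poussin means
\[
Q_jf=\sum_l\chi_j(l)\widehat f_le^{il\cdot x},\qquad \widetilde Q_jf=\sum_l\chi_j(l)\widetilde f_le^{il\cdot x}.
\]
Here $\widetilde f_l$ are the discrete Fourier coefficients on the uniform grid with $2^{j+2}$ points in each direction. In one variable the kernel is twice one Fej\'er kernel minus another, and both Fej\'er kernels have continuous and discrete mean $1$. Hence $Q_j$ and $\widetilde Q_j$ have norm at most $3^d$ in the maximum norm, and they map Hermitian matrix functions to Hermitian ones. They reproduce trigonometric polynomials of degree at most $2^j$ in each variable. By Jackson's inequality,
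\begin{equation}\label{eq:jackson}
\|f-Q_jf\|_\infty+\|f-\widetilde Q_jf\|_\infty\lesssim2^{-mj}\|f\|_{W^{m,\infty}} .
\end{equation}

In time, $\I_\tau$ denotes Lagrange interpolation at the $p$ Gauss points of each interval of the uniform mesh of step $\tau$ on $[0,T]$. It satisfies
\begin{equation}\label{eq:interp}
\|\I_\tau g\|_\infty\lesssim\|g\|_\infty,\qquad\|g-\I_\tau g\|_\infty\lesssim\tau^p\|\p_t^pg\|_\infty .
\end{equation}
The inputs of both methods are point values of $W$ and Fourier coefficients of $\Phi_0$ (see Remark \ref{rmk:data}). The outputs are Fourier coefficients.

\subsection{Exact evaluation of the oscillatory integrals}

Let $B(t)$ be a piecewise polynomial in $t$ of degree less than $p$. We call it \emph{$c$-sparse} if two conditions hold. For each $l$, a list containing every $l'$ with $B_{l'l}\not\equiv0$ can be produced in $O(c)$ operations. The polynomial $B_{l'l}$ on any mesh interval is available in $O(1)$ operations.

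\begin{lemma}\label{lem:path}
Let $B_a$ be $c_a$-sparse for $1\le a\le q$, on a common mesh that divides $[s,t]$ into at most $K$ intervals. Then $D[B_q,\dots,B_1](t,s)\Delta_{j_0}f$ can be computed exactly in at most $C^{q+1}K\,2^{dj_0}c_1\cdots c_q$ operations, where $C$ is independent of $\eps$ and $q$.
\end{lemma}

\begin{proof}
Diagonalize each exponential. The result is a sum over paths $(l_0,\sigma_0),\dots,(l_q,\sigma_q)$, where $l_0$ is a mode of $\Delta_{j_0}$, $l_a$ belongs to the list of $l_{a-1}$ for $B_a$, and $\sigma_a=\pm$. There are at most $C^{q+1}2^{dj_0}c_1\cdots c_q$ paths. With $E_a=\sigma_a\lambda_{l_a}$, a path contributes $e^{-itE_q}y_q(t)e^{il_q\cdot x}$, where
\[
y_0=e^{isE_0}\Pi_{l_0}^{\sigma_0}\widehat f_{l_0},\qquad
y_a(u)=-i\int_s^ue^{iv(E_a-E_{a-1})}\,\Pi_{l_a}^{\sigma_a}(B_a)_{l_al_{a-1}}(v)\,y_{a-1}(v)\,dv .
\]
The primitive of a polynomial times $e^{i\xi v}$ is explicit. It has the same form and degree if $\xi\neq0$, and it is a polynomial of one degree more if $\xi=0$. By induction, on each mesh interval $y_a$ is a sum of at most $a+1$ such terms, of degree at most $ap$. Thus $y_1,\dots,y_q$ can be advanced across one interval in a number of operations that is polynomial in $q$ and independent of the $E_a$.
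\end{proof}

These integrals are combinations of divided differences of the exponential function. In floating point arithmetic, nearly equal $E_a$ should be treated as in \cite{MNP}.

\subsection{The one-step method}

Let $J\ge0$, $h=2\pi\,2^{-J-2}$ and $M=2^{d(J+2)}$. Let $T/\tau$ be a positive integer and put $t_n=n\tau$. Split the sampled potential into the pieces
\[
W_j=(Q_j-Q_{j-1})\,\widetilde Q_J\,\I_\tau W,\qquad0\le j\le J .
\]
Set $J_1=J$, and $J_q=\lfloor(1-\frac1{2p})J\rfloor$ for $2\le q\le p$. The method is
\begin{equation}\label{eq:scheme}
\begin{split}
&\Phi^0=P_J\Phi_0,\qquad\Phi^{n+1}=P_JS_n\Phi^n,\\
&S_n=e^{-i\tau H}+\sum_{q=1}^p\ \sum_{j_0+\dots+j_q\le J_q}D[W_{j_q},\dots,W_{j_1}](t_{n+1},t_n)\,\Delta_{j_0},
\end{split}
\end{equation}
where all indices $j_a$ are nonnegative and each term is evaluated by Lemma \ref{lem:path}. For instance, when $p=1$, the block from $l$ to $l'$ of $D[W_j](t_{n+1},t_n)$ is
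\[
-i\tau\sum_{\sigma,\sigma'=\pm}e^{-i\tau(\sigma'\lambda_{l'}+\sigma\lambda_l)/2}\,
\operatorname{sinc}\Big(\frac{\tau(\sigma'\lambda_{l'}-\sigma\lambda_l)}2\Big)\,\Pi_{l'}^{\sigma'}\widehat{(W_j)}_{l'-l}\Pi_l^\sigma .
\]

\subsection{The multirate method}\label{sec:multi}

This method gives each term of the Dyson series on $[0,T]$ its own time step. Fix an integer $N\ge1$ and put
\[
\eta=2^{-N},\qquad J=\lfloor N/(m+d)\rfloor,\qquad\Lambda=\{(k,j):\ k,j\ge0,\ (p+1)k+(m+d)j\le N\}.
\]
Write $\I^k=\I_{2^{-k}T}$ and $\I^{-1}=0$, and define
\[
W_{k,j}=(\I^k-\I^{k-1})(\widetilde Q_j-\widetilde Q_{j-1})W,\qquad k,j\ge0 .
\]
If the Fourier coefficients of $W(t,\cdot)$ are available as input, we use $Q_j$ in place of $\widetilde Q_j$.

Next we sort the entries of $W_{k,j}$ by the energy they transfer. Define filters by $F_{-1}=0$ and
\[
(F_rB)_{l'l}=\sum_{\sigma,\sigma'=\pm}\chi\big(2^{-r}(\sigma'\lambda_{l'}-\sigma\lambda_l)\big)\,\Pi_{l'}^{\sigma'}B_{l'l}\Pi_l^\sigma,\qquad r\ge0 .
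\]
A \emph{letter} is a triple $\nu=(k,j,r)$ with $(k,j)\in\Lambda$ and $0\le r\le j$. To it we attach the operator
\[
B_\nu=\begin{cases}(F_r-F_{r-1})W_{k,j},&r<j,\\ (1-F_{j-1})W_{k,j},&r=j,\end{cases}
\]
so that $\sum_{r=0}^jB_{(k,j,r)}=W_{k,j}$. Its weight and cost are
\[
w_\nu=2^{-pk-mj-(r-k)_+/4},\qquad c_\nu=2^{(d-1)j+r}.
\]
A \emph{word} of length $q=|\omega|\ge0$ is a tuple $\omega=(j_0;\nu_1,\dots,\nu_q)$, where $j_0\ge0$ and the $\nu_a=(k_a,j_a,r_a)$ are letters. Put
\begin{gather*}
\Phi_\omega(t)=D[B_{\nu_q},\dots,B_{\nu_1}](t,0)\,\Delta_{j_0}\Phi_0,\\
w_\omega=\frac{2^{-mj_0}}{\sqrt{q!}}\prod_{a=1}^qw_{\nu_a},\qquad c_\omega=2^{\max_ak_a}\,2^{dj_0}\prod_{a=1}^qc_{\nu_a},
\end{gather*}
with $\max_ak_a=0$ if $q=0$. The numerical solution at a time $t\in[0,T]$ is the finite sum
\begin{equation}\label{eq:multi}
\Phi^\eta(t)=P_J\sum_{\omega:\ w_\omega\ge\eta c_\omega}\Phi_\omega(t).
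\end{equation}
Each $\Phi_\omega(t)$ is evaluated by Lemma \ref{lem:path}, with the time step $2^{-\max_ak_a}T$.

\section{Uniform error bounds}\label{sec:error}

Fix integers $m,p\ge1$ and a number $R>0$. For the potentials we assume either
\[
\|\p_t^aW\|_\infty\le R\quad(0\le a\le p),\qquad\|\p_x^\mu W\|_\infty\le R\quad(|\mu|\le m),\tag{A}
\]
or the stronger condition
\[
\|\p_t^a\p_x^\mu W\|_\infty\le R\qquad(0\le a\le p,\ |\mu|\le m).\tag{A$'$}
\]
For the initial value we assume
\[
\|\Phi_0\|_{H^m}\le1.\tag{B}
\]
The hypotheses of \cite{BCJT} correspond to (A$'$) and (B) with $p=2$ and $m\ge4$. The group $e^{-itH}$ is isometric on $H^m$, and under (A) multiplication by $W(t)$ is bounded on $H^m$. The Dyson series therefore converges in $H^m$, and
\begin{equation}\label{eq:reg}
\sup_{0\le t\le T}\|\Phi(t)\|_{H^m}\lesssim1 .
\end{equation}

\begin{theorem}\label{thm:step}
Assume (A) and (B). For all $\eps\in(0,1]$ and all $h$ and $\tau$, the method \eqref{eq:scheme} satisfies
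\[
\|\Phi(t_n)-\Phi^n\|\lesssim h^m+\tau^p,\qquad0\le n\le T/\tau .
\]
One step takes $O(M\log M)$ operations and $O(M)$ memory, uniformly in $\eps$ and $\tau$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Assume (A$'$) and (B), and let $0<\delta\le\frac12$. There is an $N$, depending only on $\delta,d,m,p$, such that the method \eqref{eq:multi} satisfies
\[
\|\Phi(t)-\Phi^\eta(t)\|\lesssim\delta\qquad\text{for all }\eps\in(0,1]\text{ and }t\in[0,T].
\]
The total number of operations needed to compute $\Phi^\eta(t)$ at any given $t$ is
\[
\lesssim\begin{cases}\delta^{-1/p},&m>dp,\\ \delta^{-1/p}|\log\delta|^{2+2/p},&m=dp,\\ \delta^{-d/m}|\log\delta|,&m<dp.\end{cases}
\]
In the last case the logarithm comes only from the FFTs of the samples of $W$. It is absent if the Fourier coefficients of $W(t,\cdot)$ are the input.
\end{theorem}

\begin{rmk}
Taking $\delta=h^m+\tau^p$ gives statement (ii) of the introduction. If $W$ does not depend on $t$, then (A$'$) holds for every $p$, and we may take $p>m/d$. The solution at time $T$ is then obtained with error $O(h^m)$ for the same order of work as a single FFT on the grid.
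\end{rmk}

\begin{rmk}\label{rmk:data}
If $m>d/2$, which always holds for $d=1$, point values of $\Phi_0$ suffice. Its trigonometric interpolant on the grid of level $J$ is bounded in $H^m$ and lies within $O(2^{-mJ})$ of $\Phi_0$ in $L^2$. By unitarity, both theorems hold when $\Phi_0$ is replaced by this interpolant, at the price of one more FFT.
\end{rmk}

\subsection{Analysis of the one-step method}

In this subsection we assume (A) and (B). Since $W_j$ is the interpolant in time of
$(Q_j-Q_{j-1})W+(Q_j-Q_{j-1})(\widetilde Q_JW-W)$, the bounds \eqref{eq:jackson} and \eqref{eq:interp} give
\begin{equation}\label{eq:Wj}
\|W_j\|_\infty\lesssim2^{-mj},\qquad0\le j\le J .
\end{equation}
The Hermitian potential $W^\sharp=\sum_{j=0}^JW_j=\I_\tau Q_J\widetilde Q_JW$ satisfies
\begin{equation}\label{eq:Wsharp}
\|W-W^\sharp\|_\infty\le\|W-\I_\tau W\|_\infty+\|\I_\tau(W-Q_J\widetilde Q_JW)\|_\infty\lesssim\tau^p+2^{-mJ}.
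\end{equation}
The Fourier support of $W_j$ lies in $|l|_\infty<2^{j+1}$, and for $j\geq1$ also in $|l|_\infty>2^{j-1}$.

The first lemma shows that the hyperbolic cross loses no logarithm in the term with one potential. It rests on the usual almost orthogonality of paraproducts.

\begin{lemma}\label{lem:cross}
For $f\in H^m$ and $s\in[0,T]$,
\[
\Big\|\sum_{j\le J,\ j_0+j>J}W_j(s)\Delta_{j_0}f\Big\|\lesssim2^{-mJ}\|f\|_{H^m}.
\]
\end{lemma}

\begin{proof}
Fix $\ell>J$ and consider the products $W_j\Delta_{j_0}f$ with $j_0+j=\ell$. If $|j-j_0|\ge3$ and $j^*=\max\{j,j_0\}$, the product has Fourier support in $2^{j^*-2}<|l|_\infty<2^{j^*+2}$. A given $l$ lies in at most four of these annuli, and each $j^*$ arises from at most two pairs. At most five pairs have $|j-j_0|\le2$. Hence each $l$ belongs to the support of at most $13$ products. By Parseval's identity and \eqref{eq:Wj},
\[
\Big\|\sum_{j_0+j=\ell}W_j\Delta_{j_0}f\Big\|^2\le13\sum_{j_0+j=\ell}\|W_j\Delta_{j_0}f\|^2\lesssim2^{-2m\ell}\sum_{j_0}2^{2mj_0}\|\Delta_{j_0}f\|^2\lesssim2^{-2m\ell}\|f\|_{H^m}^2 .
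\]
Take square roots and sum over $\ell>J$.
\end{proof}

\begin{lemma}\label{lem:local}
We have $\|S_n\|\le e^{C\tau}$ and, for $f\in H^m$,
\[
\|(U_W(t_{n+1},t_n)-S_n)f\|\lesssim\tau(2^{-mJ}+\tau^p)\|f\|_{H^m}.
\]
\end{lemma}

\begin{proof}
For fixed $j_1,\dots,j_q$, the sum of the $\Delta_{j_0}$ in \eqref{eq:scheme} is an orthogonal projection. Since $\sum_j\|W_j\|_\infty\le C$, the bound \eqref{eq:trivial} yields $\|S_n\|\le\sum_q(C\tau)^q/q!=e^{C\tau}$.

For the second claim let $\|f\|_{H^m}=1$. By \eqref{eq:duhamel} and \eqref{eq:Wsharp}, we may replace $U_W$ by $U_{W^\sharp}$. The terms of its Dyson series with $q>p$ add up to $O(\tau^{p+1})$ by \eqref{eq:trivial}. In the other terms insert $W^\sharp=\sum_jW_j$ and $f=\sum_{j_0}\Delta_{j_0}f$. It remains to bound the contributions with $j_0+\dots+j_q>J_q$.

For $q=1$ the contribution is
\[
-i\int_{t_n}^{t_{n+1}}e^{-i(t_{n+1}-s)H}\sum_{j\le J,\ j_0+j>J}W_j(s)\Delta_{j_0}e^{-i(s-t_n)H}f\,ds,
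\]
which is $O(\tau2^{-mJ})$ by Lemma \ref{lem:cross}. For $2\le q\le p$, use \eqref{eq:trivial}, \eqref{eq:Wj} and $\|\Delta_{j_0}f\|\lesssim2^{-mj_0}$. The contribution is at most a constant times
\[
\tau^q\sum_{\ell>J_q}(\ell+1)^q2^{-m\ell}\lesssim\tau^2(J+1)^p2^{-m(1-\frac1{2p})J}\lesssim\tau^2\,(2^{-mJ})^{1-\frac1p}\le\tau(\tau^p+2^{-mJ}).
\]
The last step is the weighted inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $\mathbf e^n=P_J\Phi(t_n)-\Phi^n$, so that $\mathbf e^0=0$. Since $P_J$ commutes with $H$ and $J_q\le J$, we have $P_JS_n=P_JS_nP_J$. Therefore
\[
\mathbf e^{n+1}=P_JS_n\mathbf e^n+P_J\big(U_W(t_{n+1},t_n)-S_n\big)\Phi(t_n).
\]
Lemma \ref{lem:local} and \eqref{eq:reg} give $\|\mathbf e^{n+1}\|\le e^{C\tau}\|\mathbf e^n\|+C\tau(2^{-mJ}+\tau^p)$, and hence $\|\mathbf e^n\|\lesssim2^{-mJ}+\tau^p$. Adding $\|(1-P_J)\Phi(t_n)\|\lesssim2^{-mJ}$ proves the error bound.

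In each step, the coefficients of all the $W_j$ are obtained from $p$ FFTs of size $M$. Each $W_j$ is then $2^{dj}$-sparse. By Lemma \ref{lem:path} with $K=1$, the remaining work is at most a constant times
\[
\sum_{q=1}^p\sum_{\ell\le J_q}(\ell+1)^q2^{d\ell}\lesssim(J+1)2^{dJ}+(J+1)^p2^{d(1-\frac1{2p})J}\lesssim M\log M .
\]
The paths are processed one at a time, so $O(M)$ memory suffices.
\end{proof}

\subsection{Analysis of the multirate method}

From now on we assume (A$'$) and (B). By \eqref{eq:jackson}, the time derivatives of $(\widetilde Q_j-\widetilde Q_{j-1})W$ up to order $p$ are $O(2^{-mj})$, and the same holds with $Q_j$. Thus \eqref{eq:interp} gives
\begin{equation}\label{eq:Wkj}
\|W_{k,j}\|_\infty\lesssim2^{-pk-mj},\qquad W=\sum_{k,j\ge0}W_{k,j}.
\end{equation}
We first show that $c_\nu$ and $w_\nu$ bound the cost and the effect of a letter.

\begin{lemma}\label{lem:sparse}
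Once the coefficients of $W_{k,j}$ are stored, $B_\nu$ is $c_\nu$-sparse, uniformly in $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Each block is given by an explicit formula. A nonzero block requires $|l'-l|_\infty<2^{j+1}$, which settles the case $r=j$.

Let $r<j$. A nonzero block then also requires $|\sigma'\lambda_{l'}-\sigma\lambda_l|<2^{r+1}$ for some signs, and so $|\lambda_{l'}-\lambda_l|<2^{r+1}$. For $z\ge0$, the derivative of $\eps^{-2}\sqrt{1+\eps^2z^2}$ is $z/\sqrt{1+\eps^2z^2}\ge z/\sqrt{1+z^2}$. Hence
\[
|\lambda_{l'}-\lambda_l|\ge\big|\sqrt{1+|l'|^2}-\sqrt{1+|l|^2}\big|\ge\big||l'|-|l|\big|-1 .
\]
It follows that $l'$ lies in the set
\[
\big\{l'\in\Z^d:\ |l'-l|_\infty<2^{j+1},\ \big||l'|-|l|\big|\le2^{r+2}\big\}.
\]
Cover this set by $2d$ parts, according to a coordinate of $l'$ of largest modulus and its sign. Each part meets $O(2^{(d-1)j})$ lattice lines parallel to that coordinate axis. Along such a line, within the part, $|l'|$ is monotone with slope of modulus at least $d^{-1/2}$. So each line contains $O(2^r)$ points of the part, and the set has $O(c_\nu)$ points.

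To list them, run through the $O(2^{(d-1)j})$ values of the first $d-1$ coordinates. For each of these, the last coordinate ranges over at most two intervals with explicit endpoints.
\end{proof}

\begin{lemma}\label{lem:holder}
For every letter $\nu$, the function $B_\nu$ is bounded in operator norm, and
\[
\Big\|\int_s^te^{iuH}B_\nu(u)e^{-iuH}\,du\Big\|\lesssim w_\nu\,(t-s)^{3/4},\qquad0\le s\le t\le T .
\]
\end{lemma}

\begin{proof}
We have $\chi(z)=\int_\R\rho(y)e^{iyz}\,dy$ with $\rho(y)=(\cos y-\cos2y)/(\pi y^2)$. Note that $\int\rho=1$ and $\int|\rho(y)|(1+|y|^{1/4})\,dy<\infty$. Comparing blocks shows that
\begin{equation}\label{eq:filter}
F_rB=\int_\R\rho(y)\,e^{i2^{-r}yH}Be^{-i2^{-r}yH}\,dy,\qquad r\ge0 .
\end{equation}
In particular $\|B_\nu(u)\|\lesssim2^{-pk-mj}$, which proves the lemma when $r\le k$.

Let $r>k$. Then $B_\nu$ equals either $(1-F_{r-1})W_{k,j}$ or the difference of this operator and $(1-F_r)W_{k,j}$. So it suffices to prove, for every $r\ge0$, that
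\begin{equation}\label{eq:high}
\Big\|\int_s^te^{iuH}\big((1-F_r)W_{k,j}(u)\big)e^{-iuH}\,du\Big\|\lesssim2^{-pk-mj}\,2^{(k-r)/4}(t-s)^{3/4}.
\end{equation}
Let $G(u)=W_{k,j}(u)$ for $u\in[s,t]$, and $G(u)=0$ otherwise. By \eqref{eq:filter} and a translation in $u$, the operator in \eqref{eq:high} equals
\[
\int_\R\rho(y)\int_\R e^{iuH}\big(G(u)-G(u-2^{-r}y)\big)e^{-iuH}\,du\,dy .
\]
The function $W_{k,j}$ is a polynomial of degree less than $p$ on each of $2^k$ intervals. By \eqref{eq:Wkj} and Markov's inequality, the total variation of $G:\R\to L^\infty(\T^d)$, jumps included, is $O(2^k2^{-pk-mj})$. Consequently
\[
\int_\R\|G(u)-G(u-z)\|_{L^\infty(\T^d)}\,du\lesssim2^{-pk-mj}\min\{t-s,\,2^k|z|\}\le2^{-pk-mj}(t-s)^{3/4}(2^k|z|)^{1/4}.
\]
Put $z=2^{-r}y$ and integrate against $|\rho(y)|$ to obtain \eqref{eq:high}.
\end{proof}

The gains of the individual letters multiply along a word, because $3/4>1/2$. This is a form of the Young--Lyons estimate \cite{Y,Ly}, and we include the short proof.

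\begin{lemma}\label{lem:word}
For every word, $\sup_{0\le t\le T}\|\Phi_\omega(t)\|\le C^{|\omega|+1}w_\omega$.
\end{lemma}

\begin{proof}
Let $C_1$ be the constant in Lemma \ref{lem:holder} and put $X_a=B_{\nu_a}/(C_1w_{\nu_a})$. We claim that, for any $q\ge1$ letters and $0\le s\le t\le T$,
\begin{equation}\label{eq:young}
\|D[X_q,\dots,X_1](t,s)\|\le\frac{C_0^{q-1}}{\sqrt{q!}}(t-s)^{3q/4},\qquad C_0=\sup_{q\ge2}\frac{q\,2^{q/2}}{2^{3q/4}-2}<\infty .
\end{equation}
The lemma follows from this and $\|\Delta_{j_0}\Phi_0\|\lesssim2^{-mj_0}$.

For $q=1$, \eqref{eq:young} is Lemma \ref{lem:holder}. Let $q\ge2$ and assume \eqref{eq:young} for shorter words. Splitting the simplex at $u=(s+t)/2$ gives
\[
D[X_q,\dots,X_1](t,s)=\sum_{a=0}^qD[X_q,\dots,X_{a+1}](t,u)\,D[X_a,\dots,X_1](u,s).
\]
Write $\phi(t,s)$ for the left side of \eqref{eq:young}. The terms $a=0$ and $a=q$ have norms $\phi(t,u)$ and $\phi(u,s)$. For the others, use the induction hypothesis and $\sum_{a=1}^{q-1}\binom qa^{1/2}\le q2^{q/2}$. This gives
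\[
\phi(t,s)\le\phi(t,u)+\phi(u,s)+\frac{C_0^{q-2}\,q\,2^{q/2}}{\sqrt{q!}}\Big(\frac{t-s}2\Big)^{3q/4}.
\]
Now bisect repeatedly. After $g$ bisections, the $2^g$ remaining values of $\phi$ add up to $O(2^{g(1-q)})$ by \eqref{eq:trivial}, and this tends to zero as $g\to\infty$. Since
\[
\sum_{g\ge0}2^g\,2^{-3q(g+1)/4}=\frac1{2^{3q/4}-2},
\]
we obtain \eqref{eq:young}.
\end{proof}

A single sum controls both the error and the work. Put
\[
\theta=\max\Big\{\frac d{m+d},\ \frac1{p+1}\Big\},\qquad\Gamma=\begin{cases}1,&m\ne dp,\\ N^2,&m=dp.\end{cases}
\]
The first entry of the maximum is the larger one exactly when $m<dp$. We shall use the inequality
\begin{equation}\label{eq:geom}
\sum_{n\in\Z}\min\{X2^{-xn},\,Y2^{yn}\}\le C_{x,y}\,X^{\frac y{x+y}}\,Y^{\frac x{x+y}},\qquad X,Y,x,y>0,
\end{equation}
which follows by summing two geometric series from the point where they cross.

\begin{lemma}\label{lem:count}
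For every fixed $C_*\ge1$, with constants that may also depend on $C_*$,
\begin{equation}\label{eq:words}
\sum_\omega C_*^{|\omega|+1}\min\{w_\omega,\,\eta c_\omega\}\lesssim\Gamma\eta^{1-\theta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:grid}
\sum_{k,j\ge0}\min\{2^{-pk-mj},\,\eta2^{k+dj}\}\lesssim\Gamma^{1/2}\eta^{1-\theta}.
\end{equation}
If $m>dp$, then \eqref{eq:grid} remains true with a factor $j+1$ inserted in each term.
\end{lemma}

\begin{proof}
Let $\Sigma_q$ be the sum of $\min\{w_\omega,\eta c_\omega\}$ over the words of length $q$. For \eqref{eq:words} it suffices to show
\begin{equation}\label{eq:Sigma}
\Sigma_q\le(q+1)C^{q+1}(q!)^{-\theta/2}\,\Gamma\eta^{1-\theta},
\end{equation}
because the factorial makes the sum over $q$ converge.

\emph{Case $m\le dp$.} Here $\theta=d/(m+d)$, so $m\theta=d(1-\theta)$. Sum first over $j_0$, using \eqref{eq:geom} with $(x,y)=(m,d)$:
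\[
\Sigma_q\lesssim\eta^{1-\theta}(q!)^{-\theta/2}\sum_{\nu_1,\dots,\nu_q}2^{(1-\theta)\max_ak_a}\prod_{a=1}^qz_{\nu_a},
\]
where
\[
z_\nu=w_\nu^\theta c_\nu^{1-\theta}=2^{-p\theta k}\,2^{-\theta(r-k)_+/4}\,2^{-(1-\theta)(j-r)}.
\]
For fixed $k$, the sum of $z_\nu$ over $j\ge r\ge0$ is $O((k+1)2^{-p\theta k})$. Letters have $k\le N$, so
\[
\sum_\nu z_\nu\lesssim1,\qquad\sum_\nu2^{(1-\theta)k}z_\nu\lesssim\sum_{k=0}^N(k+1)2^{(1-(p+1)\theta)k}\lesssim\Gamma .
\]
For $q\ge1$, bound $2^{(1-\theta)\max_ak_a}$ by $\sum_a2^{(1-\theta)k_a}$. This proves \eqref{eq:Sigma}, and the case $q=0$ is immediate.

In \eqref{eq:grid}, the sum over $j$ is $O(\eta^{1-\theta}2^{(1-(p+1)\theta)k})$ by \eqref{eq:geom}. This is summable in $k$ if $m<dp$. If $m=dp$, use it for $k\le N$, and bound the terms with $k>N$ by $\sum_{k>N}\sum_j2^{-pk-mj}\lesssim\eta$.

\emph{Case $m>dp$.} Here $\theta=1/(p+1)$, and $\gamma=m\theta-d(1-\theta)$ is positive. For $q=0$ we have $\min\{w_\omega,\eta c_\omega\}\le w_\omega^\theta(\eta c_\omega)^{1-\theta}=\eta^{1-\theta}2^{-\gamma j_0}$, which is summable.

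For $q\ge1$, consider the words whose largest time level occurs at a given position $a$. With $\ell=j_0+\dots+j_q$, they satisfy
\[
w_\omega\le(q!)^{-1/2}2^{-m\ell-p(k_1+\dots+k_q)},\qquad c_\omega\le2^{k_a+d\ell}.
\]
Sum over $k_a$, using \eqref{eq:geom} with $(x,y)=(p,1)$. The result is at most
\[
C\eta^{1-\theta}(q!)^{-\theta/2}\,2^{-\gamma\ell}\prod_{b\ne a}2^{-p\theta k_b}.
\]
Each $r_b$ takes $j_b+1$ values, and $\sum_j(j+1)2^{-\gamma j}<\infty$. Summing over the remaining indices and over $a$ gives \eqref{eq:Sigma}.

In \eqref{eq:grid}, the sum over $k$ is $O(\eta^{1-\theta}2^{-\gamma j})$. This is summable in $j$, with or without the factor $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Error.} Let $W_\Lambda=\sum_{(k,j)\in\Lambda}W_{k,j}$, which is Hermitian. A pair $(k,j)$ lies in $\Lambda$ exactly when $2^{-pk-mj}\ge\eta2^{k+dj}$. Thus \eqref{eq:Wkj} and \eqref{eq:grid} give $\|W-W_\Lambda\|_\infty\lesssim\Gamma\eta^{1-\theta}$.

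We have $W_\Lambda=\sum_\nu B_\nu$, and this sum is finite. Inserting it in the Dyson series gives
\[
U_{W_\Lambda}(t,0)\Phi_0=\sum_\omega\Phi_\omega(t),
\]
with absolute convergence by \eqref{eq:trivial}. From \eqref{eq:reg}, \eqref{eq:duhamel}, Lemma \ref{lem:word} and \eqref{eq:words}, we obtain
\begin{align*}
\|\Phi(t)-\Phi^\eta(t)\|&\le\|(1-P_J)\Phi(t)\|+T\|W-W_\Lambda\|_\infty+\sum_{w_\omega<\eta c_\omega}C^{|\omega|+1}w_\omega\\
&\lesssim2^{-mJ}+\Gamma\eta^{1-\theta}\lesssim\Gamma\eta^{1-\theta}.
\end{align*}
The last step uses $2^{-mJ}\lesssim\eta^{m/(m+d)}\le\eta^{1-\theta}$.

\emph{Work.} Computing the coefficients of $W_{k,j}$ takes $O((j+1)2^{k+dj})$ operations from point values, and $O(2^{k+dj})$ operations from Fourier coefficients. By \eqref{eq:grid}, the total over $\Lambda$ is $O(\Gamma^{1/2}\eta^{-\theta})$ from Fourier coefficients. From point values it is $O(\eta^{-\theta})$ if $m>dp$, and $O(N\Gamma^{1/2}\eta^{-\theta})$ otherwise. The output array has $O(2^{dJ})=O(\eta^{-\theta})$ entries.

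Next we list the words retained in \eqref{eq:multi}. The ratio $w_\omega/c_\omega$ does not increase when a letter is appended or when $j_0$ is increased. Nor does it increase when one of the three parameters $k$, $r$, $j-r$ of a letter is increased with the other two fixed. The condition $(k,j)\in\Lambda$ is monotone in the same way. The retained words therefore form a forest with roots $j_0=0,\dots,J$. The children of a word are found by three nested loops, each stopped at its first failure. This takes a bounded number of tests per retained word.

By Lemmas \ref{lem:path} and \ref{lem:sparse}, a retained word is evaluated in $C^{|\omega|+1}c_\omega$ operations. By \eqref{eq:words}, listing and evaluating all of them costs
\[
\sum_{w_\omega\ge\eta c_\omega}C^{|\omega|+1}c_\omega\lesssim\Gamma\eta^{-\theta}.
\]

\emph{Choice of $N$.} Take the least $N\ge1$ with $\Gamma\eta^{1-\theta}\le\delta$. Then $N\lesssim|\log\delta|$ and $\eta^{-\theta}\lesssim(\Gamma/\delta)^{\theta/(1-\theta)}$. Since $\theta/(1-\theta)=\max\{d/m,1/p\}$, the stated bounds follow.
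\end{proof}

\section{Sharpness of the bounds}\label{sec:lower}

We consider arbitrary deterministic algorithms that approximate $\Phi(T)$ in $L^2$. An algorithm may know $\eps$, may choose its queries adaptively, and may do unlimited computation with the answers. The proof below is the classical fooling argument of information-based complexity \cite{Nov}.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1]$ and $n_0,n_1,n_2\ge1$. There is a constant $c>0$, depending only on $d,m,p,T,R$, with the following properties.
\begin{itemize}
\item[(a)] Suppose an algorithm uses at most $n_0$ linear functionals of $\Phi_0$, and the functions $W(t,\cdot)$ at no more than $n_1$ times $t$. Then its worst-case error under (A$'$) and (B) is at least $c\,(n_0^{-m/d}+n_1^{-p})$.
\item[(b)] Suppose an algorithm uses at most $n_2$ point values of $W$. Then its worst-case error under (A) and (B) is at least $c\,n_2^{-\kappa}$, where $\kappa=(d/m+1/p)^{-1}$.
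\end{itemize}
\end{theorem}

\begin{proof}
Run the algorithm on a reference input. Any other input with the same answers to the queries made in that run produces the same output. The worst-case error is therefore at least half the distance between the two exact solutions.

First take the reference input $W=0$, $\Phi_0=0$. Trigonometric polynomials of degree at most $\lceil n_0^{1/d}\rceil$ in each variable form a space of dimension greater than $n_0$. So one of them, $f$, is annihilated by all the functionals used and has $\|f\|_{H^m}=1$. It satisfies $\|f\|\gtrsim n_0^{-m/d}$. By unitarity, the error is $\gtrsim n_0^{-m/d}$.

For the other bounds take the reference input $W=0$, $\Phi_0=v$, where $v$ is a constant unit spinor with $\beta v=v$. Its solution is $e^{-it/\eps^2}v$. Let $\Phi_V$ be the solution with the same initial value and $W=VI$, where $0\le V\le b$. By \eqref{eq:duhamel}, $\|\Phi_V(s)-e^{-is/\eps^2}v\|\le bs$. Insert this in Duhamel's formula and take the inner product with $v$. With $dx$ normalized, we get
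\begin{equation}\label{eq:fool}
\|\Phi_V(T)-e^{-iT/\eps^2}v\|\ge\int_0^T\!\!\int_{\T^d}V\,dx\,dt-\tfrac12T^2b^2 .
\end{equation}

For (a), divide $[0,T]$ into $2n_1$ equal intervals. At least half of them have no queried time in their interior. On each of these, let $V=V(t)$ be a rescaled copy of a fixed smooth nonnegative bump with height $b=c_1n_1^{-p}$. Let $V=0$ elsewhere. The integral in \eqref{eq:fool} is then at least $c_2b$, where $c_2>0$ is independent of $c_1$ and $n_1$. For small $c_1$, condition (A$'$) holds and $T^2b\le c_2$. Hence the error is $\gtrsim n_1^{-p}$, which completes (a).

For (b), divide $[0,T]$ into $K_t=\lceil(2n_2)^{\kappa/p}\rceil$ equal intervals and $\T^d$ into $K_x^d$ equal cubes, where $K_x=\lceil(2n_2)^{\kappa/m}\rceil$. This gives at least $2n_2$ boxes, and at least half of them have no queried point in their interior. On each of these place a rescaled smooth bump of height $b=c_1n_2^{-\kappa}$. Since $bK_t^p+bK_x^m\lesssim c_1$, condition (A) holds for small $c_1$. As before, \eqref{eq:fool} shows that the error is $\gtrsim b$.
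\end{proof}

Take $n_0$ of order $h^{-d}$ and $n_1$ of order $\tau^{-1}$. Then part (a) shows that the bound $h^m+\tau^p$ of Theorem \ref{thm:step} is optimal. Part (a) also shows that accuracy $\delta$ requires $\gtrsim\delta^{-\max\{d/m,1/p\}}$ operations under (A$'$). This matches Theorem \ref{thm:rate} for $m>dp$, and for $m<dp$ when Fourier coefficients are the input.

Part (b) shows that, under (A) alone, $\gtrsim\delta^{-d/m-1/p}$ point values are needed. Theorem \ref{thm:step}, with $h^m$ and $\tau^p$ of order $\delta$, attains this up to one logarithm. In particular, Theorem \ref{thm:rate} would be false with (A) in place of (A$'$).

\section{Conclusion}\label{sec:con}

For the Dirac equation in the nonrelativistic limit regime, the uniform order in time is limited only by the smoothness of the potentials in time. The error $h^m+\tau^p$ is attained for all integers $m,p\ge1$ at $O(M\log M)$ operations per step, and it cannot be improved. When the mixed derivatives of the potentials are bounded and $m\ne dp$, the complexity of the problem is of order $\delta^{-\max\{d/m,1/p\}}$ for every $\eps\in(0,1]$, apart from the Fourier transforms of the input.

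In the borderline case $m=dp$ we have determined the complexity only up to a power of $|\log\delta|$. The results concern exact arithmetic, and no numerical experiments are reported. The constants for the multirate method are large, so the one-step method is the more natural candidate for implementation.

\end{document}
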